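\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathbb C}
\begin{document}
\title{Ground states and excited states of the ordered wheel condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for all $k$ and $n$, the polynomials of least degree in $n$ variables obeying Pasquier's ordered wheel condition on $k+1$ points. They were expected to include the Read--Rezayi product and to form a representation of the braid group, as they do for $k=2$. We show that for $k\ge3$ their degree is a Tur\'an number, and that the exchange relation which produces the braid action holds only when $n=k+1$, or $k=3$ and $n=5,6$. For $k=2$ we give a basis of the solutions in every degree.
\end{abstract}

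\section{Introduction and Conclusion}

This paper takes up the two problems left open by Pasquier in \cite{P}. He realized an irreducible representation of the Birman--Wenzl--Murakami (B.M.W.) algebra on the polynomials of least degree that vanish when three ordered points form a geometric progression. He left aside the case of $k+1$ points with $k>2$, and the polynomials of higher degree. We solve the first problem, and we solve the second for $k=2$.

Fix $k\ge2$ and $t,u\in\C^*$; in \cite{P}, $t=q^2$ and $u=p^2$. Extend the variables $z_1,\dots,z_n$ by $z_{i+n}=t^ku\,z_i$. Let $J_n$ be the ideal of polynomials such that
\begin{equation}\label{wheel}
P(z_{i_1}=x,\ z_{i_2}=tx,\dots,z_{i_{k+1}}=t^kx)=0
\quad\text{for } i_1<\dots<i_{k+1}<i_1+n .
\end{equation}
Its lowest nonzero homogeneous component $\M_n$ is the space of \emph{ground states}. We write $b_{ij}=z_j-tz_i$, and $s_i$ exchanges $z_i$ and $z_{i+1}$. \emph{Generic} means outside a proper algebraic set of parameters $(t,u)$, which may depend on $k$ and $n$.

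Conditions of this type come from the quantum Hall states of Read and Rezayi \cite{RR}. Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} solved their deformation for symmetric polynomials. Kasatani \cite{Kas} treated nonsymmetric polynomials when the shift is tied to $t$, which includes the case $u=t$ of (\ref{wheel}). For independent $t,u$ and $n=km$, the Read--Rezayi product
\begin{equation}\label{rho}
\rho=\prod_{i=1}^n\ \prod_{0<j<m}b_{i,i+j},\qquad \deg\rho=n(m-1),
\end{equation}
lies in $J_n$. According to \cite{P} it should be a ground state for every $k$, and the ground states should form a representation of the braid group. The action is obtained there, for $k=2$, from an exchange relation
\begin{equation}\label{E}
s_i\Psi=Y_i(z_{i+1}/z_i)\,\Psi ,
\end{equation}
where $\Psi$ is the column of the elements of a basis of $\M_n$ and $Y_i$ is a matrix of rational functions.

The answer for $k\ge3$ turns out to be different. Put
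\[
r=k-1,\qquad n=r(a-1)+c\quad\text{with } 1\le c\le r .
\]
A \emph{balanced partition} $\pi$ is a partition of $\mathbb Z$ into intervals, called arcs, which is invariant under $i\to i+n$ and has $r$ arcs per period, each of size $a$ or $a-1$. Its \emph{arc product} is
\begin{equation}\label{arc}
\Delta_\pi=\prod_{A}\ \prod_{i<j,\ i,j\in A}b_{ij},\qquad
\deg\Delta_\pi=\delta(n)=r\binom{a-1}2+c(a-1),
\end{equation}
where $A$ runs over $r$ consecutive arcs. Their choice only affects a scalar factor. We assume
\begin{equation}\label{H}
t^e\ne1\quad(1\le e\le k),\qquad u\ne t^e\quad(|e|\le k-2).
\end{equation}
This does not depend on $n$. It allows the cyclic case $t^ku=1$ when $t$ is not a root of unity.

\begin{theorem}\label{T1}
Let $k\ge3$, $n\ge k+1$, and assume (\ref{H}). The ground states have degree $\delta(n)$. If $n=k+1$, then $\dim\M_n=\binom n2$. If $k=3$ and $n=5$ or $6$, then $\dim\M_n=15$. In all other cases the arc products are a basis of $\M_n$, and
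\[
\dim\M_n=\frac nr\binom rc .
\]
\end{theorem}

For $k\ge3$ and $m\ge2$, the product (\ref{rho}) is then a ground state only if $(k,n)=(3,6)$. For instance, when $(k,n)=(3,9)$ the minimal degree is $16$ and not $18$.

For $k=2$ we obtain the whole ideal. A \emph{matching} $\mu$ is a set of disjoint pairs $i<j$ in $\{1,\dots,n\}$. Let $R_\mu$ be the polynomial ring in the $n-|\mu|$ variables whose index is not the right end of a pair.

\begin{theorem}\label{T2}
Let $k=2$ and $t\ne u$. There are explicit polynomials $\Psi_\mu$, of degree $\binom n2-|\mu|$, such that $J_n=\bigoplus_\mu R_\mu\Psi_\mu$. The Hilbert series of $J_n$ is therefore
\begin{equation}\label{hilb}
\sum_{0\le m\le n/2}\frac{n!}{2^m\,m!\,(n-2m)!}\ \frac{y^{\binom n2-m}}{(1-y)^{n-m}} .
\end{equation}
For generic $(t,u)$, the ground states generate the ideal $J_n$.
\end{theorem}

The hypothesis $t\ne u$ is needed, since $J_3$ contains linear forms when $t=u$.

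The claim about the braid group can now be decided in every case. Write $b_i=z_{i+1}-tz_i$ and $b_i'=z_{i+1}-uz_i$. Let $\M^0_{n,i}$, $\M^1_{n,i}$, $\M^2_{n,i}$ consist of the ground states of the form $H$, $b_iH$, $b_ib_i'H$ respectively, with $s_iH=H$.

\begin{theorem}\label{T3}
Let $n\ge k+1$.
\begin{enumerate}
\item[(i)] Suppose that $k=2$, or $n=k+1$, or $(k,n)=(3,5),(3,6)$, and that $(t,u)$ is generic. Then
\begin{equation}\label{dec}
\M_n=\M^0_{n,i}\oplus\M^1_{n,i}\oplus\M^2_{n,i}\qquad(1\le i<n),
\end{equation}
and (\ref{E}) holds. The operators $T_i$ acting by $1,-t,tu$ on the three summands obey the braid relations.
\item[(ii)] In all other cases, under (\ref{H}), no matrix $Y_i$ satisfies (\ref{E}).
\end{enumerate}
\end{theorem}

For $k=2$ and even $n$, part (i) is the result of \cite{P}, and $T_i$ is $pq^2$ times the B.M.W. generator used there. Our proof treats this case together with the new ones.

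The failure in (ii) is not only a failure of the construction. Formanek \cite{F} proved that for $n\ge7$, an irreducible complex representation of the braid group $B_n$ of dimension at most $n-3$ has dimension one. If $k\ge3$, $n\ge\max(7,k+1)$ and $r$ divides $n$, then $\dim\M_n=n/r$ lies between $2$ and $n-3$. So $\M_n$ carries no irreducible action of $B_n$ at all.

The case $k=2$ has also been studied geometrically, in the rational limit. Di Francesco and Zinn-Justin \cite{DZ} and Knutson and Zinn-Justin \cite{KZ1,KZ2} related the ground states to the Brauer loop model and to multidegrees of the Brauer loop scheme. From these papers and from \cite{P} we borrow the idea of starting with a factorized state and uncrossing it by divided differences. The order we use on matchings is Melnikov's \cite{Mel}. Bounding a wheel ideal by successive specializations is the method of \cite{FJMM,Kas}. The Tur\'an number $\delta(n)$ appears in the theorem of Li and Li \cite{LL} on polynomials vanishing when $k$ variables coincide. Our proofs do not depend on these results.

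We do not determine the excited states for $k\ge3$. That part of the second problem remains open.

Section \ref{space} proves Theorem \ref{T1}, Section \ref{two} proves Theorem \ref{T2}, and Section \ref{braid} proves Theorem \ref{T3}. Appendix \ref{six} constructs the two spaces of dimension $15$, and Appendix \ref{small} treats the braid action for $n=k+1$.

\section{The polynomial space}\label{space}

\subsection{Wheels and strings}\label{wheels}

An \emph{$h$-string} is a sequence $S=(i_1<\dots<i_h)$ with $i_h<i_1+n$. We denote by $P|_S$ the result of the substitution $z_{i_l}=t^{l-1}x$. The remaining variables are indexed by the gaps
\[
G_l=\{j: i_l<j<i_{l+1}\}\quad(1\le l<h),\qquad G_0=\{j:i_h<j<i_1+n\}.
\]
We call $G_0$ the outer gap and put $g(S)=|G_0|$.

Replacing $i_1$ by $i_1+n$ in (\ref{wheel}) makes the last ratio equal to $u$. So, in any window of $n$ consecutive indices, (\ref{wheel}) reads as follows. The polynomial $P$ vanishes when $k+1$ variables, taken in the order of their indices, have successive ratios equal to $t$, except at most one which is equal to $u$. We call these linear subspaces \emph{wheels}. This description gives four facts.
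\begin{enumerate}
\item[(a)] $J_n$ is homogeneous and stable under the shift $z_i\to z_{i+1}$. If $z_iP\in J_n$, then $P\in J_n$.
\item[(b)] If $P\in J_n$ is expanded in $h$ of its variables, the coefficients lie in the ideal $J_{n-h}$ of the other variables.
\item[(c)] If $P\in J_n$, a polynomial of the form $z^\beta P(1/z_1,\dots,1/z_n)$ lies in the ideal with parameters $(1/t,1/u)$. We call this \emph{inversion}. It preserves our hypotheses on $(t,u)$.
\item[(d)] If $t\ne u$, the $k+1$ wheels of $\C^{k+1}$ span that space. By (b), each monomial of $P\in J_n$ then has degree at least $2$ in any $k+1$ variables.
\end{enumerate}

Let $\partial_iP=(P-s_iP)/(z_i-z_{i+1})$. The wheels involving at most one of $z_i,z_{i+1}$ are permuted by $s_i$, and they leave $z_{i+1}/z_i$ free. Hence the polynomials vanishing on them are stable under $\partial_i$ and under division by $b_i$. On all the other wheels $b_ib_i'=0$. It follows that $b_ib_i'\partial_iP\in J_n$ for $P\in J_n$, and that
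\begin{equation}\label{F}
F_iP=b_ib_i'\,\partial_i(P/b_i)
\end{equation}
lies in $J_n$ whenever $P\in J_n$ is divisible by $b_i$. The operator $F_i$ preserves the degree.

\subsection{The minimal degree}

In the rest of this section $k\ge3$ and (\ref{H}) holds. We have
\[
\delta(n)=\sum_{i=0}^{n-1}\lfloor i/r\rfloor,\qquad \delta(n+r)=\delta(n)+n .
\]
Let $J'_n\subset J_n$ consist of the polynomials which vanish when any $k$ variables are set to zero. Equivalently, no monomial has $k$ zero exponents. Property (b) also holds for $J'_n$.

\begin{lemma}\label{deg}
A nonzero homogeneous $P\in J_n$ has degree at least $\delta(n)$, provided that $n\ne k$ or $P\in J'_n$. If $n>k$ and $\deg P=\delta(n)$, then $P\in J'_n$, unless $n=k+1$ or $(k,n)=(3,5),(3,6)$.
\end{lemma}

\begin{proof}
We have $\delta(n)=0$ for $n<k$ and $\delta(k)=1$, so the statement is clear for $n\le k$. Let $n>k$ and use induction on $n$. Put $\delta'(N)=\delta(N)$ for $N\ne k$, and $\delta'(k)=0$.

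Take $P$ of least degree, and let $j$ be the largest number of zero exponents in one of its monomials. Then $1\le j\le k$ by (a) and (d). Set the corresponding $j$ variables to zero. The result is a nonzero element of $J_N$, where $N=n-j$. By the maximality of $j$ it is divisible by each remaining variable. If $j=k$, it is divisible by their squares, by (d).

If $j=k$, we get $\deg P\ge2N+\delta'(N)$. Since $\delta(n)=\delta(N)+\lfloor N/r\rfloor+N+1$,
\[
\deg P-\delta(n)\ \ge\ N-1-\lfloor N/r\rfloor-\bigl(\delta(N)-\delta'(N)\bigr).
\]
The right side is nonnegative. It is zero only for $N=1$, or for $r=2$ and $N=2,3$. These are the stated exceptions.

If $j\le r$, we get $\deg P\ge N+\delta'(N)$. For $N\ne k$ this is $\delta(N+r)\ge\delta(n)$. For $N=k$ it is $k$, which exceeds $\delta(n)$ if $n\le2r$.

The only case left is $j=r$, $n=2k-1$, where $\delta(n)=k+1$. For this $n$ we have so far proved the bound $\deg P\ge k$, for all parameters obeying (\ref{H}). If $\deg P=k$ and $j=r$, every monomial involves at least $k$ variables, so $P$ is multilinear. Inversion then gives a solution of degree $k-1$, which contradicts the bound.
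\end{proof}

Let $\M'_n$ be the component of degree $\delta(n)$ of $J'_n$. By (b) and the lemma, the total degree of $P\in\M'_n$ in any $h$ variables is at most $\delta(n)-\delta(n-h)$. For $a\ge2$ this bound is
\begin{equation}\label{bounds}
a-1\quad(h=1),\qquad n-r\quad(h=r),\qquad n-k+a-1\quad(h=k).
\end{equation}

\subsection{Arc products}

Let $n\ge r$. There are $\frac nr\binom rc$ balanced partitions, since there are $n\binom rc$ with a marked arc.

A $(k+1)$-string has $r+1$ steps and crosses at most $r$ boundaries between arcs. One step thus stays inside an arc, so $\Delta_\pi\in J_n$. Among any $k$ variables two belong to the same arc, so $\Delta_\pi\in\M'_n$.

Let $B$ be an arc of $\pi$ with $|B|\ge2$. Number the arcs consecutively from $A_1=B$, and write $A_h=[\alpha_h,\omega_h]$. Define the subspace $Z(\pi,B)$ by
\[
z_{\omega_1}=x,\qquad z_{\alpha_h}=z_{\omega_h}=t^{h-1}x\quad(2\le h\le r),\qquad z_{\alpha_1+n}=t^rx ,
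\]
the other variables being free. On it $b_{\omega_h}=0$ for all $h$. Any other balanced partition $\pi'$ has some $\omega_h,\omega_h+1$ in one arc, so $\Delta_{\pi'}$ vanishes on $Z(\pi,B)$. The polynomial $\Delta_\pi$ does not vanish there, because $t\ne1$ and $u\ne1$. In particular the arc products are linearly independent.

Call the \emph{support} of $P=\sum\gamma_\pi\Delta_\pi$ the set of $\pi$ with $\gamma_\pi\ne0$. Restricting to $Z(\pi,B)$ shows that, for $\pi$ in the support and $0<h\le r$,
\begin{equation}\label{nonzero}
P|_S\ne0\quad\text{for } S=(\omega_p,\alpha_{p+1},\dots,\alpha_{p+h}),
\end{equation}
provided that $B$ is not one of $A_{p+1},\dots,A_{p+h-1}$ modulo $n$.

\begin{lemma}\label{interval}
Let $2\le h\le r$, and let $I$ be an interval of at most $n$ indices. If $P=\sum\gamma_\pi\Delta_\pi$ vanishes on all $h$-strings contained in $I$, then $I$ meets fewer than $h$ arcs of each $\pi$ in the support.
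\end{lemma}

\begin{proof}
Suppose that $I$ meets $h$ consecutive arcs of such a $\pi$. By (\ref{nonzero}), every arc other than the $h-2$ intermediate ones is a singleton. Then all arcs have size at most $2$. So $P$ is multilinear, and its degree $d$ is the number of arcs of size $2$ in a period. These arcs all lie in $I$, whence $|I|\ge h+d$. Every monomial of $P$ therefore has $h$ zero exponents in $I$. But taking $x=0$ in the hypothesis shows that no monomial does.
\end{proof}

\subsection{The arc products span}

\begin{proposition}\label{span}
For every $n\ge r$, the arc products are a basis of $\M'_n$.
\end{proposition}

We use induction on $n$. The case $n=r$ is trivial, so let $a\ge2$ and $P\in\M'_n$. Let $L_jP\in\M'_{n-1}$ be the coefficient of $z_j^{a-1}$ in $P$.

\subsubsection{Zeros on a string}

Call a string $S$ \emph{reduced} if $P|_S\ne0$, but $P$ vanishes on every string obtained by moving one index $i_{l+1}$ down into $G_l$. If $P|_S\ne0$, such moves lead to a reduced string, without changing $i_1$ or decreasing $g$. For a reduced string, $P|_S$ is divisible by $z_j-t^lx$ whenever $j\in G_l$ and $l\ge1$.

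Let $S$ be a reduced $k$-string. Each $j\in G_0$ completes it to a wheel in two ways, and $P|_S$ vanishes at $x=0$ because $P\in J'_n$. So $P|_S$ is divisible by
\begin{equation}\label{Pi}
\Pi_S=x\prod_{l=1}^r\prod_{j\in G_l}(z_j-t^lx)\prod_{j\in G_0}(z_j-t^kx)(z_j-t^{k-1}ux).
\end{equation}
This has degree $n-k+1+g(S)$ in $x$. Comparing with (\ref{bounds}) gives $g(S)\le a-2$. Consequently
\begin{equation}\label{V}
P|_S=0\quad\text{for every $k$-string with } g(S)\ge a-1 .
\end{equation}

\subsubsection{The case $a=2$}\label{a2}

Here $P$ is multilinear of degree $c$. The forms $b_1,\dots,b_n$ are independent, because $u\ne t^{c-1}$. The arc products are the products of $c$ distinct $b_i$, no two of them cyclically adjacent. This settles $c=1$.

If $c=2$, then $n=k+1$, and the wheels are the coordinate axes for the $b_i$. So the quadrics in $J_n$ have the basis $b_ib_j$, $1\le i<j\le n$. Only $b_ib_{i+1}$ contains $z_{i+1}^2$, so a multilinear quadric uses no adjacent pair.

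Let $c\ge3$. By induction $L_jP=\partial P/\partial z_j$ is a combination of arc products in the other variables. None of them has the arc $\{j-1,j+1\}$. Otherwise (\ref{nonzero}) would give a $k$-string with outer gap $\{j\}$ on which $P\ne0$, against (\ref{V}).

Thus every $\partial P/\partial z_j$, and hence every $\partial P/\partial b_i$, is a combination of products of distinct nonadjacent $b$'s. A monomial of $P$ in the $b$'s containing $b_i^2$ or $b_ib_{i+1}$ would keep this factor in one of these derivatives, since $c\ge3$. So there is no such monomial.

\subsubsection{Existence of a tight string}

From now on $a\ge3$. A $k$-string is \emph{tight} if $g(S)=a-2$. We show that any $P\ne0$ is nonzero on some tight string.

First, some $L_jP$ is nonzero. Otherwise $P$ has degree at most $a-2$ in each variable, and inversion gives a solution of degree $n(a-2)-\delta(n)=\delta(n)-ac$. This contradicts Lemma \ref{deg}.

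By induction $L_jP$ is a combination of arc products, whose arcs have size at least $a-1\ge2$. Take a partition in its support, and number the arcs so that $\alpha_r<j<\alpha_{r+1}$, translating $j$ by a multiple of $n$ if necessary. By (\ref{nonzero}), $P$ is nonzero on the $r$-string $(\omega_1,\alpha_2,\dots,\alpha_r)$. Its outer gap contains $j$ and at least $2(a-2)$ other indices. Hence there is a reduced $r$-string $S$ with $g=g(S)\ge2a-3$.

Suppose that $P$ vanishes on all tight strings, and so, by (\ref{V}), on all $k$-strings with outer gap of size at least $a-2$. If $j$ is one of the first $g-a+2$ elements of $G_0$, then $(i_1,\dots,i_r,j)$ is such a string, and $z_j-t^rx$ divides $P|_S$. If $j$ is one of the last $g-a+2$ elements, then $(j,i_1+n,\dots,i_r+n)$ is such a string, and $z_j-t^rux$ divides $P|_S$. With the inner gaps this makes
\[
(n-r-g)+2(g-a+2)\ \ge\ n-r+1
\]
distinct linear factors, which contradicts (\ref{bounds}).

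\subsubsection{The restriction to a tight string}\label{tight}

Let $S$ be a reduced tight string. We show that $P|_S$ is a nonzero multiple of $\Delta_\pi|_S$ for a balanced partition $\pi$.

The degree of $\Pi_S$ now reaches the bound (\ref{bounds}). So $P|_S=\Pi_SP'$ with $P'$ independent of $x$, and $P'\in\M'_{n-k}$ by (b). The gap $G_1$ is empty, since for $j\in G_1$ property (\ref{V}) would give the further factor $z_j-x$.

We claim that for $2\le l\le r$:
\begin{enumerate}
\item[(R)] $P'$ vanishes on the $(k+1-l)$-strings in $G_l\cup\dots\cup G_r$;
\item[(L)] $P'$ vanishes on the $l$-strings in $G_2\cup\dots\cup G_l$.
\end{enumerate}

For (R), let $(j_1,\dots,j_{k+1-l})$ be the string, and set $z_{j_h}=t^{l+h-2}ux$. These variables form a wheel with $z_{i_1},\dots,z_{i_l}$, so $P$ vanishes. The factor $\Pi_S$ could vanish only if $u=t^{m-l-h+2}$ for some $l\le m\le r$. The exponent lies between $3-k$ and $k-2$, so (\ref{H}) excludes this. Hence $P'$ vanishes.

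For (L), use induction on $l$, and let $(j_1,\dots,j_l)$ be the string. If $j_h\in G_{h-1}$ for some $h\ge3$, then $P'$ already vanishes on $(j_1,\dots,j_{h-1})$ by the induction hypothesis. Otherwise $\Pi_S$ remains nonzero when $z_{j_h}=t^{h-1}x$ for all $h$. But $P$ then vanishes by (\ref{V}), because $(j_1,\dots,j_l,i_{l+1},\dots,i_k)$ is a $k$-string whose outer gap is larger than that of $S$. This proves (L).

Since $n-k=r(a-2)+c-1\ge r$, the polynomial $P'$ is a combination of arc products, with arcs of size $a-2$ or $a-1$. Let $\pi'$ be in its support, and apply Lemma \ref{interval}.

By (L), $G_2\cup\dots\cup G_r$ meets at most $r-1$ arcs of $\pi'$. So some arc lies in $G_0$, and it equals $G_0$ because $|G_0|=a-2$. The set $G_2\cup\dots\cup G_r$ is then the union of $r-1$ arcs. For $2\le l<r$, the set $G_2\cup\dots\cup G_l$ meets at most $l-1$ of them by (L), and $G_{l+1}\cup\dots\cup G_r$ meets at most $r-l$ by (R). Both numbers must be attained, and no arc is shared. Thus the arcs of $\pi'$ are $G_2,\dots,G_r,G_0$, and $P'$ is a multiple of this single $\Delta_{\pi'}$.

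Let $\pi$ have the arcs $A_1=[i_k-n,i_1]$, of size $a$, and $A_l=\{i_l\}\cup G_l$ for $2\le l\le r$. It is balanced, and $S=(\omega_1,\alpha_2,\dots,\alpha_r,\alpha_1+n)$. Direct substitution shows that $\Delta_\pi|_S$ is a nonzero multiple of $\Pi_S\Delta_{\pi'}$, the factor $x$ coming from $b_{\alpha_1\omega_1}$. Therefore
\begin{equation}\label{prop}
P|_S=\gamma\,\Delta_\pi|_S,\qquad\gamma\ne0 .
\end{equation}

\subsubsection{End of the proof}

For each balanced $\pi$, let $B_\pi$ be the arc of size $a$ whose last element, taken in $[1,n]$, is smallest. Choose $\xi_\pi\in Z(\pi,B_\pi)$ with $\Delta_\pi(\xi_\pi)\ne0$. After subtracting arc products from $P$, we may assume that $P(\xi_\pi)=0$ for all $\pi$. We must show that $P=0$.

If not, choose a tight string $S$ with $P|_S\ne0$ and with $i_1\in[1,n]$ as small as possible. By (\ref{V}) it stays tight when we reduce it. Let $\pi$ be given by (\ref{prop}).

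Suppose that $A_p$, with $2\le p\le r$, is another arc of size $a$. On the locus of $S$, impose in addition $z_{\omega_h}=t^hux$ for $p\le h\le r$. These variables were free, since $|A_h|\ge2$. The polynomial $\Delta_\pi$ stays nonzero, since $u\ne1$, and so does $P$ by (\ref{prop}). We are now on the locus of the tight string
\[
(\omega_p,\dots,\omega_r,\ \omega_1+n,\ \alpha_2+n,\dots,\alpha_p+n).
\]
By the choice of $i_1=\omega_1$, it follows that $A_1=B_\pi$. Then $\xi_\pi$ lies on the locus of $S$, and (\ref{prop}) gives $P(\xi_\pi)\ne0$. This contradiction proves Proposition \ref{span}. \qed

\medskip

Lemma \ref{deg} and the arc products show that the minimal degree is $\delta(n)$ for $n>k$. Outside the exceptional cases $\M_n=\M'_n$, and Proposition \ref{span} applies. The space $\M_{k+1}$ was found in Section \ref{a2}, and the two remaining cases are in Appendix \ref{six}. This proves Theorem \ref{T1}.

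Finally, (\ref{rho}) does not vanish at $z_m=z_{2m}=\dots=z_{km}=0$. It is not in $J'_n$, so for $m\ge2$ it can be a ground state only when $(k,n)=(3,6)$.

\section{Excited states for $k=2$}\label{two}

In this section $k=2$ and $t\ne u$. We bound $J_n$ from above, and then construct enough of its elements.

\subsection{The upper bound}\label{upper}

Call a set $\mathcal A$ of pairs $i<j$ \emph{closed} if it contains, together with $(i,j)$, every pair inside $[i,j]$. Let $J_n(\mathcal A)$ consist of the elements of $J_n$ divisible by $b_{ij}$ for all $(i,j)\in\mathcal A$. We claim that its Hilbert series is bounded, coefficient by coefficient, by
\[
h_n(\mathcal A)=\sum_{\mu\cap\mathcal A=\emptyset}\frac{y^{\binom n2-|\mu|}}{(1-y)^{n-|\mu|}} .
\]
This is clear if $\mathcal A$ contains all pairs. We use induction on $n$ and descending induction on $\mathcal A$.

Let $(i,j)$ be a shortest pair outside $\mathcal A$, and substitute $z_i=x$, $z_j=tx$ in $P\in J_n(\mathcal A)$. The kernel of this map is $J_n(\mathcal A\cup\{(i,j)\})$, and this larger set of pairs is closed. The image of $P$ is divisible by
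\begin{equation}\label{Pi2}
\prod_{l<i}(x-tz_l)(x-uz_l)\prod_{i<l<j}(z_l-tx)(z_l-x)\prod_{l>j}(z_l-t^2x)(z_l-tux).
\end{equation}
The first and last products come from wheels, and the middle one from $b_{il}b_{lj}$. The quotient is a polynomial in $x$ with coefficients in $J_{n-2}(\mathcal A')$, where $\mathcal A'$ is the closed set of pairs of $\mathcal A$ avoiding $i$ and $j$.

The Hilbert series of the image is thus at most $y^{2n-4}h_{n-2}(\mathcal A')/(1-y)$. This is exactly the contribution to $h_n(\mathcal A)$ of the matchings containing $(i,j)$, which proves the claim. For $\mathcal A=\emptyset$ the bound is (\ref{hilb}).

\subsection{A basis indexed by matchings}

Let $P|_\nu$ denote the substitution $z_j=tz_i$ for all $(i,j)\in\nu$. For an interval $I\subset[1,n]$, let $N_I(\nu)$ be the number of pairs of $\nu$ inside $I$. Write $\nu\preceq\mu$ if $N_I(\nu)\le N_I(\mu)$ for all $I$. This is a partial order, since the numbers $N_I$ determine the matching. We construct $\Psi_\mu\in J_n$, of degree $\binom n2-|\mu|$, such that
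\begin{equation}\label{tri}
\Psi_\mu|_\mu\ne0,\qquad\text{and}\qquad \Psi_\mu|_\nu=0\ \text{ unless }\ \nu\preceq\mu .
\end{equation}

For $\mu_m=\{(i,i+n-m):1\le i\le m\}$ with $m\le n/2$, take
\[
\Psi_{\mu_m}=\prod_{j-i<n-m}b_{ij}\ \prod_{j-i>n-m}b_{j,i+n}\qquad(1\le i<j\le n).
\]
Consider a wheel on $i<j<l$. If its ratios are $t,t$, then one of $j-i$ and $l-j$ is less than $n-m$. If one ratio is $u$, then either the step of ratio $t$ is shorter than $n-m$, or $l-i>n-m$ and $b_{l,i+n}=0$. So $\Psi_{\mu_m}\in J_n$.

No factor joins the two ends of a pair of $\mu_m$, so $\Psi_{\mu_m}|_{\mu_m}\ne0$. If $\Psi_{\mu_m}|_\nu\ne0$, every pair of $\nu$ has length at least $n-m$. Then $N_I(\nu)\le\max(0,|I|-n+m)=N_I(\mu_m)$. This proves (\ref{tri}) for $\mu_m$.

Any other matching $\mu'$ with $m$ pairs has an index $i$ of one of three kinds:
\begin{itemize}
\item $i$ is a right end and $i+1$ is not;
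\item $i$ is unmatched and $i+1$ is a left end;
\item $i$ and $i+1$ are the left ends of nested pairs.
\end{itemize}
Choose such an $i$, and put $\mu=s_i\mu'$. The transposition lengthens pairs, or turns two nested pairs into crossing ones. So $\mu\prec\mu'$, and $(i,i+1)\notin\mu$. By induction $\Psi_\mu$ is defined. It is divisible by $b_i$, by (\ref{tri}) applied to $\nu=\{(i,i+1)\}$. We set
\[
\Psi_{\mu'}=F_i\Psi_\mu=\frac{b_ib_i'}{z_i-z_{i+1}}\Bigl(\frac{\Psi_\mu}{b_i}-\frac{s_i\Psi_\mu}{s_ib_i}\Bigr).
\]
On $\mu'$ the first term vanishes and the second does not, so $\Psi_{\mu'}|_{\mu'}\ne0$.

Suppose that $\Psi_{\mu'}|_\nu\ne0$. Then $(i,i+1)\notin\nu$, and either $\nu\preceq\mu$ or $s_i\nu\preceq\mu$. In both cases $N_I(\nu)\le N_I(\mu)=N_I(\mu')$ when $I$ contains both or neither of $i,i+1$. For $I=[p,i]$, put $I^\pm=[p,i\pm1]$. Then
\begin{align*}
N_I(\nu)&\le\min\bigl(N_{I^+}(\mu),\,N_{I^-}(\mu)+1\bigr)\\
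&=\max\bigl(N_I(\mu),\,N_I(\mu')\bigr)=N_I(\mu').
\end{align*}
The middle equality holds because both sides are $N_{I^-}(\mu)+1$ if $i$ or $i+1$ is matched into $I^-$, and $N_{I^-}(\mu)$ otherwise. The intervals starting at $i+1$ are treated symmetrically. So (\ref{tri}) holds for $\mu'$.

The sum $\sum_\mu R_\mu\Psi_\mu$ is direct. Indeed, given a relation, restrict it to a maximal $\mu$ with nonzero coefficient, and use (\ref{tri}). The Hilbert series of this sum is (\ref{hilb}), so it equals $J_n$ by Section \ref{upper}.

\subsection{Generation by the ground states}\label{gen}

The coefficients of $\Psi_\mu$ are polynomials in $t,u$, and the proof of (\ref{tri}) used no hypothesis on the parameters. At $t=u=1$ we have $F_iP=-P-s_iP$, and $\Psi_{\mu_m}=\pm V_{\mu_m}$, where
\[
V_\nu=\prod_{i<j,\ (i,j)\notin\nu}(z_j-z_i).
\]
So the $\Psi_\mu$ with $m$ pairs become combinations of the $V_\nu$ with $m$ pairs. Being independent and equal in number, they span the same space.

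Every $V_\nu$ is a multiple of one with $\lfloor n/2\rfloor$ pairs. Hence, at $t=u=1$, the ideal generated by the $\Psi_\mu$ with $\lfloor n/2\rfloor$ pairs contains the direct sum $\bigoplus_\mu R_\mu\Psi_\mu$. By semicontinuity of rank, for generic $(t,u)$ this ideal has dimension at least $\dim(J_n)_d$ in each degree $d\le\binom n2$. It therefore contains every $\Psi_\mu$. This completes the proof of Theorem \ref{T2}.

\section{Braid group representations}\label{braid}

The parameters are generic until Section \ref{fail}.

\subsection{The three summands}

The sum in (\ref{dec}) is always direct, and its last two terms make up the multiples of $b_i$ in $\M_n$. To see this, let $P=b_i\phi$ be a ground state. Then $F_iP\in\M^2_{n,i}$. Since $\partial_ib_i'=-(1+u)$, we also have $P+F_iP/(1+u)\in\M^1_{n,i}$. These two spaces meet trivially because $b_i'$ is not symmetric.

If $P$ is moreover symmetric, then $P=(s_ib_i)\,b_iH$ for some $H$. The factor $s_ib_i$ does not vanish identically on any wheel, so $b_iH\in J_n$. As $b_iH$ has lower degree, $P=0$.

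When (\ref{dec}) holds, the permutation $s_i$ multiplies the three summands by
\[
1,\qquad \frac{1-t\lambda}{\lambda-t},\qquad \frac{(1-t\lambda)(1-u\lambda)}{(\lambda-t)(\lambda-u)},
\]
where $\lambda=z_{i+1}/z_i$. This gives (\ref{E}), and $Y_i(\infty)$ is the matrix of $T_i$.

\subsection{The cases invariant under inversion}\label{selfdual}

Let either $k=2$ with $n\ge4$ even and $D=n-2$, or $(k,n)=(3,6)$ and $D=2$. By Theorems \ref{T1} and \ref{T2}, the ground states have degree $d=nD/2$, those in $n-1$ variables have degree $d-D$, and $\dim\M_n=\dim\M_{n-1}$.

By (b), a ground state has degree at most $D$ in each variable. Let $L_j:\M_n\to\M_{n-1}$ take the coefficient of $z_j^D$. Inversion sends an element of its kernel to a solution of degree $d-1$. So $L_j$ is an isomorphism.

If $L_1L_2P=0$, then $b_1$ divides $P$. For $k=2$, this is because $P|_{(1,2)}$ has degree less than $2D$ in $x$, while it is divisible by (\ref{Pi2}), of degree $2D$. For $k=3$ it is checked in Appendix \ref{six}.

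We now bound the image of $\partial_1$. Let $H=\partial_1P$ with $P\in\M_n$. It is symmetric in $z_1,z_2$, has degree at most $D-1$ in each of them, and vanishes on the wheels not involving both. So the coefficient $H_1$ of $z_2^{D-1}$ in $H$ lies in $\M_{n-1}$, and has degree less than $D$ in $z_1$.

If $H_1=0$, then $b_1b_1'H\in J_n$ has degree $d+1$, and degree at most $D$ in each variable. Inversion gives a solution of degree $d-1$, so $H=0$. Thus $H\mapsto H_1$ is injective, and
\[
\dim\partial_1\M_n\ \le\ \dim\ker L_1L_2\ \le\ \dim(\M^1_{n,1}\oplus\M^2_{n,1}).
\]
The kernel of $\partial_1$ is $\M^0_{n,1}$, so (\ref{dec}) follows for $i=1$. It follows for all $i$ by the cyclic shift.

\subsection{The Yang--Baxter equation}

In the same cases, a basis of $\M_n$ is linearly independent over the field $\C(z_{i+1}/z_i,\,z_{j+1}/z_j)$, for $1\le i<j<n$. This amounts to the nonvanishing of a minor. So it suffices to show that, at $t=u=1$, the basis stays independent on the subspace $z_{i+1}=2z_i$, $z_{j+1}=2z_j$.

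By Section \ref{gen} and Appendix \ref{six}, at $t=u=1$ the basis consists of independent combinations of products of differences, each product having degree $D$ in every variable. The zero set of such a combination is invariant under M\"obius transformations. The M\"obius images of our subspace are dense. For $j=i+1$ this holds because any three distinct points can be sent to $1,2,4$. For $j>i+1$ it holds because the cross ratio of $1,2,w,2w$ is not constant. The independence follows.

The relations $s_is_{i+1}s_i=s_{i+1}s_is_{i+1}$ and $s_is_j=s_js_i$, applied to $\Psi$, therefore give identities between matrices:
\begin{gather*}
Y_i(\lambda)Y_{i+1}(\lambda\lambda')Y_i(\lambda')=Y_{i+1}(\lambda')Y_i(\lambda\lambda')Y_{i+1}(\lambda),\\
Y_i(\lambda)Y_j(\lambda')=Y_j(\lambda')Y_i(\lambda)\qquad(|i-j|\ge2).
\end{gather*}
Letting $\lambda,\lambda'\to\infty$ yields the braid relations.

For $i\le n-2$, the isomorphism $L_n$ sends each summand of (\ref{dec}) into the corresponding summand for $n-1$ variables. So (\ref{dec}) and the braid relations pass to $\M_{n-1}$. This covers $k=2$ with $n$ odd, and $(k,n)=(3,5)$. The map $L_5L_6$ is onto by Appendix \ref{six}, and covers $(k,n)=(3,4)$ in the same way. Appendix \ref{small} deduces all the cases $n=k+1$, which completes the proof of Theorem \ref{T3}(i).

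\subsection{Failure of the exchange relation}\label{fail}

In the remaining cases $k\ge3$, $n\ge k+2$, and the arc products are a basis of $\M_n$. Fix $i$. Choose a balanced $\pi$ in which $i$ ends an arc and $i+1$ begins the next one, both arcs having size at least $2$.

View the indices modulo $n$ as a cycle, and attach $b_j$ to the edge $(j,j+1)$. Let $E$ consist of the edges $(i-1,i)$ and $(i+1,i+2)$, together with the $r-1$ boundaries of $\pi$ other than $(i,i+1)$. Let $Z$ be the subspace on which the $k$ corresponding forms $b_j$ vanish.

A balanced partition has only $r$ boundaries, so every ground state vanishes on $Z$. At least two edges of the cycle are missing from $E$, and one of them is $(i,i+1)$. So $z_{i+1}/z_i$ is not constant on $Z$. If (\ref{E}) held, $s_i\Delta_\pi$ would therefore vanish on $Z$.

Now $s_i\Delta_\pi$ is the product of the $b_{jj'}$ with $j<j'$ in the same block of $s_i\pi$. Every edge of $E$ joins two different blocks. A factor $b_{jj'}$ can vanish on $Z$ only if a path in $E$ connects $j$ and $j'$. There are two possibilities.
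\begin{itemize}
\item The path runs from $j$ to $j'$. Its length $\ell$ then satisfies $2\le\ell\le k$, and we would need $t^{\ell-1}=1$.
\item The path runs from $j'$ to $j+n$. Then $1\le\ell\le k$, and we would need $u=t^{\ell+1-k}$.
\end{itemize}
Both are excluded by (\ref{H}). This proves Theorem \ref{T3}(ii).

\appendix

\section{Explicit construction of $\M_5$ and $\M_6$ for $k=3$}\label{six}

The ground states for $n=4,5,6$ have degrees $2,4,6$.

Setting three variables to zero in $P\in\M_5$ leaves, by (d), a multiple of $z_i^2z_j^2$. If these ten coefficients vanish, then $P$ lies in $\M'_5$, which has dimension $5$ by Proposition \ref{span}. So $\dim\M_5\le15$. The map $L_6:\M_6\to\M_5$ is injective by inversion, as in Section \ref{selfdual}. It remains to find $15$ independent elements of $\M_6$.

We start from $\rho$, apply (\ref{F}), and add the arc products:
\[
\begin{array}{lc}
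\rho=b_1b_2b_3b_4b_5b_6 & (1)\\[2pt]
F_1\rho\propto b_1b_1'\,b_3b_4b_5\,(z_3-t^2z_0) & (6)\\[2pt]
F_4F_1\rho\propto b_1b_1'\,b_4b_4'\,(z_3-t^2z_0)(z_6-t^2z_3) & (3)\\[2pt]
F_3F_1\rho\propto b_1b_1'\,b_3b_3'\,b_5b_5' & (2)\\[2pt]
b_{12}b_{13}b_{23}\,b_{45}b_{46}b_{56} & (3)
\end{array}
\]
The number on the right is the number of successive cyclic shifts that we take.

Draw each linear factor as a chord of a hexagon. We obtain $15$ distinct noncrossing multigraphs in which every vertex has degree $2$. In the lexicographic order with $z_1>\dots>z_6$, the exponent of $z_i$ in the leading monomial is the number of chords from $i$ to larger vertices. These numbers determine a noncrossing graph, in the way that a word of parentheses determines its pairing. So the leading monomials are distinct, and the $15$ products are independent for all $t,u$, including $t=u=1$. Hence $\dim\M_6=\dim\M_5=15$.

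Nine of the graphs contain the chord $12$. Their polynomials are divisible by $b_1$ and are killed by $L_1L_2$. The other six have leading monomials divisible by $z_1^2z_2^2$, so $L_1L_2$ is injective on their span. Thus the kernel of $L_1L_2$ consists of multiples of $b_1$, and its rank is $6=\dim\M_4$. By the cyclic shift, $L_5L_6$ also has rank $6$.

\section{The braid action for $n=k+1$}\label{small}

Here $\dim\M_n=\binom n2$. The quadrics
\[
Q_{jl}=(z_l-t^{l-j}z_j)(z_l-t^{l-j-1}uz_j),\qquad 1\le j<l\le n,
\]
vanish on all wheels. For $t+u\ne0$ their mixed terms show that they are a basis of $\M_n$.

Let $X=\{x_1<x_2<\dots\}$ be a set of three or four indices, and let $W_X$ be the span of the $Q_{jl}$ with $j,l\in X$. The rescaling $z_{x_h}=t^{x_h-h}w_h$ identifies $W_X$ with the ground states for $(k,n)=(2,3)$ or $(3,4)$. If $i,i+1\in X$, it rescales $z_i$ and $z_{i+1}$ by the same factor, so it respects the three summands. Every $Q_{jl}$ lies in some such $W_X$ with $i,i+1\in X$. Hence (\ref{dec}) holds, and $T_i$ acts on each of these $W_X$ as in the smaller case.

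We check the relation between $T_i$ and $T_{i'}$ on $Q_{jl}$. If $X=\{i,i+1,i',i'+1,j,l\}$ has at most four elements, the relation holds in $W_X$. Suppose that $X$ is larger.

If $|i-i'|=1$, then $Q_{jl}$ involves none of the variables $z_i,z_{i+1},z_{i'},z_{i'+1}$, and both operators fix it. If $|i-i'|\ge2$, then $\{j,l\}$ misses one of the two pairs, say $\{i',i'+1\}$. The polynomial $T_iQ_{jl}$ involves only $z_i,z_{i+1},z_j,z_l$. So $T_{i'}$ fixes both $Q_{jl}$ and $T_iQ_{jl}$, and the two operators commute on $Q_{jl}$.

\end{document}
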